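# A short proof of rigidity for one-dimensional point processes at finite transport distance from the lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereudre and Digneaux proved that a stationary point process on $\mathbb R$ at finite Wasserstein-1 distance from the stationary lattice is number rigid and has a cyclic factor. We give a short proof that starts from the definition of the distance and uses only Fubini's theorem, Fatou's lemma and a covering of a set by intervals. It needs no optimal, ordered or equivariant matching, no ergodic theorem and no disintegration. In a separate section we also simplify their application to Riesz gases.

## 1. The theorem and its earlier proofs

A *configuration* $\xi$ is a locally finite integer-valued measure on $\mathbb R$; multiple points are allowed. Write $\xi_A$ for its restriction to $A$, and $\theta_s\xi=\xi(\cdot+s)$. Throughout, $\mathsf P$ is a stationary law on configurations, not necessarily ergodic. Let $\mathsf P^{\mathbb Z}$ be the law of a uniform random translate of $\mathbb Z$, and let $\Lambda_n=[-n/2,n/2]$. Following [DD, EHJM], put

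$$
c_p(\xi,\eta)=\inf_q\ \limsup_{n\to\infty}\frac1n\int_{\Lambda_n\times\mathbb R}|x-y|^p\,dq,
\qquad
\mathsf{Wass}_p^p(\mathsf P,\mathsf P^{\mathbb Z})=\inf_{(\xi,\eta)}\mathbb E\,c_p(\xi,\eta).
\tag{1}
$$

Here $q$ ranges over measures on $\mathbb R^2$ with marginals $\xi,\eta$, and $(\xi,\eta)$ ranges over couplings of $\mathsf P$ and $\mathsf P^{\mathbb Z}$.

The law $\mathsf P$ is *number rigid* if, for every bounded Borel set $A$, the count $\xi(A)$ is almost surely a measurable function of $\xi_{A^c}$. It has a *cyclic factor* if

$$
\mathsf P=\int_0^1\mathsf P_0\circ\theta_u^{-1}\,du,
$$

where $\mathsf P_0$ is $\mathbb Z$-stationary but not $\mathbb R$-stationary, and the laws $\mathsf P_0\circ\theta_u^{-1}$, $0\le u<1$, are carried by pairwise disjoint sets.

**Theorem 1.** *Each of the following statements implies the next.*

- (a) *$\mathsf P$ has unit intensity and $\mathsf{Wass}_1(\mathsf P,\mathsf P^{\mathbb Z})<\infty$.*
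- (b) *$\sup_{t>0}\mathbb E\,|\xi((0,t])-t|<\infty$.*
- (c) *$\mathsf P$ is number rigid and has a cyclic factor.*

The implication (a)⇒(c) is the main theorem of Dereudre and Digneaux [DD, Theorem 2.1]. Unit intensity is implicit there: the cyclic factor is defined only in that case, and different intensities are regarded as infinitely far apart. Remarks 1 and 2 show that nothing is lost by stating it.

### Earlier proofs

The proof in [DD] is the only one I know that gives both conclusions under (a). It takes from [EHJM] the existence of an optimal equivariant matching for the cost $\sqrt{1+r^2}-1$. It shows that this matching preserves order, by making local swaps and stationarizing them. It then applies Birkhoff's theorem to the displacements. The cyclic factor requires a further Fourier lemma and a disintegration.

As noted in [DD], the cyclic factor also follows by combining two older theorems:

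- Huesmann [H, Theorem 1.3] derives (b) from finite transport cost, using optimal allocations, Palm theory and shift-coupling.
- Aizenman, Goldstein and Lebowitz [AGL, Theorem 2.1] derive the cyclic factor from tight discrepancies. They rely on the theorem that tight cocycles are coboundaries, which they obtain by constructing an invariant measure for a skew product and applying the ergodic theorem.

Related work treats independent perturbations of the lattice [HS], a spectral criterion for ergodic processes with second moments [B], and ordered matchings for periodic Riesz gases [P].

### What is new

The contribution is the proof. Its central object, the Cesàro mean of the discrepancy, is the electric field of Aizenman and Martin [AM] and of [AGL]. The earlier proofs first build a stationary object, either an ordered matching or a field, in order to prove that averages converge.

We observe that **convergence is unnecessary**. The upper limits of the averages obey the required identities for every configuration, so it suffices to show that they are finite. This follows from the maximal inequality, transferred in the manner of Calderón [C]. In addition, (a)⇒(b) becomes a direct Fubini estimate, and $\mathsf P_0$ is given by an explicit formula. Section 2 is the whole proof and uses none of the results just cited.

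## 2. Proof of Theorem 1

Define the discrepancy

$$
D_t(\xi)=\begin{cases}\xi((0,t])-t,&t\ge0,\\ -\xi((t,0])-t,&t<0,\end{cases}
\qquad\text{so that}\qquad D_t(\theta_s\xi)=D_{t+s}(\xi)-D_s(\xi).
$$

Its upper means on the right and on the left are

$$
R(\xi)=\limsup_{T\to\infty}\frac1T\int_0^TD_t\,dt,
\qquad
L(\xi)=\limsup_{T\to\infty}\frac1T\int_{-T}^0D_t\,dt .
$$

They are measurable, because the averages are continuous in the real parameter $T$. Translating a locally bounded function does not change its upper means, since $\frac1T\int_s^{T+s}=\frac{T+s}{T}\cdot\frac1{T+s}\int_0^{T+s}+\,o(1)$. Hence, for all $\xi$ and $s$,

$$
R(\theta_s\xi)=R(\xi)-D_s(\xi),\qquad L(\theta_s\xi)=L(\xi)-D_s(\xi).
\tag{2}
$$

In particular, the set $G$ on which $R$ and $L$ are both finite is translation invariant.

### Step 1. (a) implies (b)

Take a coupling with $w=\mathbb E\,c_1(\xi,\eta)<\infty$. Fix $\ell>0$, and put $I_t=(t,t+\ell]$ and $X_t=(\xi(I_t)-\ell-1)^+$. Since $\eta(I_t)\le\ell+1$, every $q$ with marginals $\xi,\eta$ satisfies $X_t\le q(I_t\times I_t^c)$. For fixed $x,y$, the set of $t$ with $x\in I_t$ and $y\notin I_t$ has length at most $|x-y|$. By Fubini's theorem,

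$$
\int_{-n/2}^{n/2-\ell}X_t\,dt\le\int_{\Lambda_n\times\mathbb R}|x-y|\,dq .
$$

For each $K<\infty$, stationarity and the reverse Fatou lemma now give

$$
\mathbb E[X_0\wedge K]=\lim_{n\to\infty}\mathbb E\,\frac1n\int_{-n/2}^{n/2-\ell}(X_t\wedge K)\,dt\le\mathbb E\,c_1(\xi,\eta)=w .
$$

Thus $\mathbb ED_\ell^+\le w+1$. Since $\mathbb ED_\ell=0$, we get $\mathbb E|D_\ell|\le2w+2$.

### Step 2. (b) implies $\mathsf P(G)=1$

For integrable $f\ge0$, let $Mf(s)=\sup_{T>0}\frac1{2T}\int_{s-T}^{s+T}f$. Recall the maximal inequality

$$
\operatorname{Leb}\{Mf>\lambda\}\le2\|f\|_1/\lambda .
$$

(Cover a compact subset of $\{Mf>\lambda\}$ by finitely many open intervals on which $f$ has mean greater than $\lambda$. A minimal subcover covers no point more than twice.)

By (b) and stationarity, $C=\sup_{t\in\mathbb R}\mathbb E|D_t|$ is finite. Put

$$
D_N^*=\sup_{0<T\le N}\frac1{2T}\int_{-T}^T|D_t|\,dt,
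\qquad f(t)=|D_t(\xi)|\,\mathbf 1_{\{|t|\le2N\}} .
$$

The triangle inequality gives

$$
D_N^*(\theta_s\xi)\le f(s)+Mf(s)\qquad(|s|\le N).
\tag{3}
$$

So the set of $s\in[-N,N]$ with $D_N^*(\theta_s\xi)>2\lambda$ has length at most $3\|f\|_1/\lambda$. Taking expectations and using stationarity,

$$
\mathsf P(D_N^*>2\lambda)\le\frac{3\cdot4NC}{2N\lambda}=\frac{6C}{\lambda}.
$$

Let $N\to\infty$ and then $\lambda\to\infty$. Almost surely, $\max(|R|,|L|)\le2\sup_ND_N^*<\infty$.

### Step 3. Number rigidity

Put $Q=R-L$ on $G$, and $Q=0$ elsewhere. Let $A$ be a bounded Borel set. Deleting the points in $A$ lowers $D_t$ by $\xi(A\cap(0,\infty))$ for $t$ near $+\infty$, and raises it by $\xi(A\cap(-\infty,0])$ for $t$ near $-\infty$. Therefore

$$
\xi(A)=Q(\xi)-Q(\xi_{A^c})\qquad(\xi\in G).
$$

It remains to see that $Q(\xi)$ is almost surely a function of $\xi_{A^c}$. This holds for the standard reason that $Q$ is translation invariant, by (2). Indeed, let $h=\arctan Q$ and $\varepsilon>0$. Local events generate the $\sigma$-field, so there is a function $h_\varepsilon$, depending only on a bounded window, with $\mathbb E|h-h_\varepsilon|<\varepsilon$. By invariance, $\mathbb E|h-h_\varepsilon\circ\theta_s|<\varepsilon$ for every $s$. For large $s$, the function $h_\varepsilon\circ\theta_s$ depends only on $\xi_{A^c}$. Thus $h$ lies in the closed subspace of $L^1(\mathsf P)$ formed by functions of $\xi_{A^c}$.

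### Step 4. Cyclic factor

On $G$, let $U\in[0,1)$ be the fractional part of $R$. Counts are integers, so $D_s\equiv-s\pmod 1$, and (2) gives

$$
U(\theta_s\xi)\equiv U(\xi)+s\pmod1 .
$$

Let $\mathsf P_0$ be the law of $\xi^\circ=\theta_{-U(\xi)}\xi$. It is $\mathbb Z$-stationary, because $(\theta_1\xi)^\circ=\theta_1\xi^\circ$. For $0\le u<1$, the law $\mathsf P_0\circ\theta_u^{-1}$ is carried by $\{\xi\in G:U(\xi)=u\}$. These sets are disjoint, and in particular $\mathsf P_0$ is not $\mathbb R$-stationary.

Finally, for bounded measurable $\varphi$, put $g(\xi)=\int_{-U(\xi)}^0\varphi(\theta_v\xi)\,dv$. Then

$$
\int_0^1\varphi(\theta_u\xi^\circ)\,du=\int_{-U}^{1-U}\varphi(\theta_v\xi)\,dv=\int_0^1\varphi(\theta_v\xi)\,dv+g(\xi)-g(\theta_1\xi).
$$

By stationarity, the right side has expectation $\mathbb E\varphi$. Hence $\mathsf P=\int_0^1\mathsf P_0\circ\theta_u^{-1}\,du$. ∎

## 3. Two remarks on the hypothesis

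**Remark 1 (the equivariant definition).** In [DD] the distance is also expressed through jointly stationary triples $(\xi,\eta,q)$, with cost $w=\mathbb E\int_{[0,1)\times\mathbb R}|x-y|\,dq$. If this is taken as the definition, no assumption on the intensity is needed, because

$$
\mathbb E\,\xi([0,1))=\sum_{k\in\mathbb Z}\mathbb E\,q\big([0,1)\times[k,k+1)\big)=\sum_{k\in\mathbb Z}\mathbb E\,q\big([-k,1-k)\times[0,1)\big)=1 .
$$

Taking expectations in the first display of Step 1 gives $(n-\ell)\,\mathbb EX_0\le nw$, and (b) follows as before. So the proof covers both definitions without using their equivalence.

**Remark 2 (the normalization in (1)).** If (1) is read literally for arbitrary intensities, unit intensity has to be assumed. Let $\xi$ have points $x_j=\sqrt2\,(j+V)$, with $V$ uniform on $[0,1)$. When $j$ is not a power of $2$, send $x_j$ to the nearest site of $\eta$. Send $x_{2^k}$ to the $k$-th unused site, counted by distance from the origin. That site is at distance $O(k+1)$ from the origin, so $c_1(\xi,\eta)$ is bounded. Yet this process has no cyclic factor in the above sense, since every $\mathbb Z$-stationary law on the translates of $\sqrt2\,\mathbb Z$ is $\mathbb R$-stationary.

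## 4. The application to Riesz gases

This section reproves the second theorem of [DD]. It is not needed for Theorem 1.

Fix $1\le a<2$ and $\beta>0$; the exponent called $s$ in [DD] is $-a$. For a configuration $\gamma$ of $n$ points in $\Lambda_n$, put

$$
\nu=\gamma-\operatorname{Leb}_{\Lambda_n},\qquad H(\gamma)=-\frac12\iint|x-y|^a\,\nu(dx)\,\nu(dy).
$$

Let $\mathsf P_n$ have density $e^{-\beta H}/Z_n$ with respect to $n$ independent uniform points in $\Lambda_n$. To obtain $\mathsf P_n^{\rm stat}$, tile $\mathbb R$ with independent copies of $\mathsf P_n$ and shift by an independent uniform point of $\Lambda_n$. A *Riesz gas* is an accumulation point of $(\mathsf P_n^{\rm stat})$ in the local topology. We use only that expectations of bounded measurable local functions are continuous in this topology.

**Theorem 2** ([DD, Theorem 2.7]). *Every such Riesz gas $\mathsf P$ has bounded number variance over intervals, is number rigid, has a cyclic factor, and satisfies $\mathsf{Wass}_2(\mathsf P,\mathsf P^{\mathbb Z})<\infty$.*

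The Fourier formula and the lower bound on $Z_n$ below are as in [DD]. A monotonicity observation replaces their use of the Coulomb energy identity and of two auxiliary kernels. Rigidity then follows from (b), with no transport at all. Constants $C_i$ depend only on $a$ and $\beta$.

**Proof.** *The energy controls the field.* Let $F(t)=\nu((-\infty,t])$, which vanishes outside $\Lambda_n$. We have $|x|^a=\kappa_a\int(1-\cos kx)|k|^{-1-a}dk$ with $\kappa_a>0$. Since $\nu(\mathbb R)=0$ and $\hat\nu=ik\hat F$,

$$
H=\frac{\kappa_a}2\int|\hat F(k)|^2|k|^{1-a}\,dk .
$$

Let $\bar F(t)=\int_t^{t+1}F$. The Fourier multiplier of this averaging has squared modulus at most $\min(1,4/k^2)\le4|k|^{1-a}$. By Plancherel's theorem, $\int\bar F^2\le C_1H$. Since $F(t)+t$ is nondecreasing,

$$
\bar F(t-1)-\tfrac12\le F(t)\le\bar F(t)+\tfrac12 .
$$

Integrating over $\Lambda_n$ gives $\int F^2\le C_2(H+n)$.

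*The mean energy is $O(n)$.* Divide $\Lambda_n$ into $n$ unit cells. Independent uniform points occupy every cell with probability $n!/n^n\ge e^{-n}$. On this event, the restrictions of $\nu$ to the cells are conditionally independent and centered. The conditional mean of $H$ is therefore $\frac n2\iint_{[0,1]^2}|x-y|^a\,dx\,dy\le n/2$. Jensen's inequality gives $Z_n\ge e^{-n-\beta n/2}$, and a second application gives

$$
\beta\,\mathbb E_{\mathsf P_n}H\le\log\mathbb E_{\mathsf P_n}e^{\beta H}=-\log Z_n\le(1+\beta/2)\,n .
$$

Hence $\mathbb E_{\mathsf P_n}\int F^2\le C_3n$.

*Passing to the limit.* Under $\mathsf P_n^{\rm stat}$, the fields of the tiles join into a stationary process $(F_t)$ with $\mathbb EF_t^2\le C_3$ and $D_t=F_t-F_0$. So

$$
\mathbb ED_t^2\le4C_3\qquad\text{for all }t.
\tag{4}
$$

Stationarity passes to $\mathsf P$. So does (4), by testing against $D_t^2\wedge K$ and letting $K\to\infty$. This bounds the number variance and gives (b). Theorem 1 yields number rigidity and the cyclic factor.

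*Quadratic transport.* We use the Hardy–Littlewood inequality $\|Mf\|_2\le c\|f\|_2$ [S, Chapter I]. Squaring (3), integrating in $s$ and using (4), we find $\mathbb E(D_N^*)^2\le8(1+c)^2C_3$ for all $N$. Thus $\mathbb ER^2<\infty$.

A configuration in $G$ has infinitely many points on each half-line. List them with multiplicity as $\dots\le x_0\le0<x_1\le\dots$, and match $x_j$ to

$$
y_j=j-\tfrac12-R(\xi).
$$

By (2), this matching commutes with translations. The set $\{y_j\}$ is therefore a stationary random translate of $\mathbb Z$, so it has law $\mathsf P^{\mathbb Z}$.

Put $z_j=y_j-x_j$. The stationary process $Y_t=D_t-R=-R(\theta_t\xi)$ has slope $-1$ between points, and the point $x_j$ makes it jump from $z_j-\frac12$ to $z_j+\frac12$. Coincident points make successive jumps. If $\psi\ge0$ is continuous with compact support and $\Psi'=\psi$, then

$$
\Psi(Y_1)-\Psi(Y_0)=\sum_{0<x_j\le1}\int_{z_j-1/2}^{z_j+1/2}\psi(u)\,du-\int_0^1\psi(Y_t)\,dt .
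$$

The left side has mean zero, since $\Psi$ is bounded. Take expectations and let $\psi(u)$ increase to $u^2$. This gives

$$
\mathbb E\sum_{0<x_j\le1}\Big(z_j^2+\frac1{12}\Big)=\mathbb ER^2<\infty .
$$

So the matching has finite mean quadratic cost per unit length. By Birkhoff's theorem, used only here, its cost in the sense of (1) has the same mean. ∎
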